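\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\newcommand{\colim}{\operatornamewithlimits{colim}}
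\newcommand{\sss}{\subsubsection{}}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}
\newcommand{\chG}{\check G}
\newcommand{\chL}{\check L}
\newcommand{\chB}{\check B}
\newcommand{\chT}{\check T}
\newcommand{\Io}{\mathring I}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bh}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cE}{\mathscr E}
\newcommand{\cI}{\mathscr I}
\newcommand{\cO}{\mathscr O}
\newcommand{\cT}{\mathscr T}
\newcommand{\cV}{\mathscr V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fE}{\mathfrak E}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Nilp}{\mathrm{Nilp}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Langlands dual realizations of affine Hecke categories for spherical subgroups of parahorics}
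\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chG$ be a complex reductive group with dual group $G$. To every parahoric subgroup of the loop group of $\chG$, and every spherical subgroup of its reductive quotient, we attach an ordinary noncommutative algebra which is finite over the adjoint quotient $G/G$. We prove that the affine Hecke category of any two such equivariance conditions is a derived category of coherent bimodules, compatibly with convolution. The monodromy is arbitrary, and the coefficients lie in any Noetherian ring of finite global dimension. For the conditions considered by Chen and Dhillon, the algebras are derived equivalent to parabolic Springer resolutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\sss Bezrukavnikov's equivalence \cite{Be} identifies Iwahori-equivariant sheaves on the loop group of $\chG$ with coherent sheaves on the Steinberg stack of $G$. Chen and Dhillon \cite{CD} showed that the Iwahori subgroup may be replaced, on either side, by a parahoric contained in the arc group, by the derived subgroup of such a parahoric, or by a partial Whittaker condition. Each condition is dual to a parabolic Springer resolution, and a pair of conditions is dual to a fiber product. They work with coefficients of characteristic zero and unipotent monodromy. At the Iwahori level, Dhillon and Taylor \cite{DT1,DT2} have since removed both restrictions.

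\sss The conditions in \cite{CD} are special in two further ways. The parahoric lies in the arc group, which excludes, for example, the parahoric of $G_2$ with reductive quotient $SL_3$. Moreover, the subgroup contains a maximal unipotent subgroup of the reductive quotient. This excludes symmetric subgroups such as $O_n\subset GL_n$, and already the congruence subgroup $\Gamma_0(t^2)$ of $GL_2$.

We remove both of these restrictions as well, and ask only that the subgroup have finitely many orbits on the flag variety of the reductive quotient. The dual of such a condition is noncommutative. Our main point is that it is not derived: it is an ordinary algebra, finite over $G/G$, with explicit generators and relations.

\subsection{Statement of results}

\sss Fix a commutative Noetherian ring $k$ of finite global dimension. Let $\chG$ be a connected complex reductive group with loop group $\chG_F$, and let $I$ be the standard Iwahori subgroup, with pro-unipotent radical $\Io$. Write $\bH$ for the category of sheaves of $k$-modules on $\chG_F/\Io$, in the analytic topology, which are locally constant along the $I$-orbits. It is monoidal under convolution. Its unit $\one$ has endomorphism ring $R=k[\bX]$, where $\bX$ is the cocharacter lattice of $\chG$.

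Let $S\subset S_a$ be the sets of finite and of affine simple reflections. A subset $J\subset S_a$ generating a finite group $W_J$ determines a parahoric $\bP_J$, with pro-unipotent radical $\bP_J^+$ and reductive quotient $\chL_J$. The sheaves supported on $\bP_J$ form a monoidal subcategory $\bH_J$, generated by the rank one tilting sheaves $\Theta_s$ for $s\in J$.

\sss\label{s:cond} An $\bH_J$-module $\bM$ is \emph{admissible} if it is the derived category of an ordinary $R$-algebra $\fE$, with $R$ acting through $\End(\one)$, such that
\begin{itemize}
\item $\fE$ is finite over $R$, and every finitely generated $\fE$-module is perfect;
\item each $\Theta_s$, for $s\in J$, acts $t$-exactly.
\end{itemize}
We write $m\in \bM$ for the free module of rank one, and call $\tau=(J,\bM)$ an \emph{equivariance condition}. There are two basic sources of examples.
\begin{enumerate}
\item \emph{Spherical conditions.} Let $\bP_J^+\subset K\subset\bP_J$ be an algebraic subgroup, possibly disconnected, whose image in $\chL_J$ has finitely many orbits on the flag variety. Let $\chi$ be a multiplicative rank one $k$-local system on $K$. Take $\bM$ to be the category of $\chi$-twisted sheaves on $\bP_J/K$ which are locally constant along the $I$-orbits. It is admissible by Proposition \ref{p:sph}.
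\item \emph{Whittaker conditions.} Take $\bM=\Mod_R$, with $\bH_J$ acting through Soergel's functor.
\end{enumerate}

Put $\Shv(\chG_F/\tau)=\bH\otimes_{\bH_J}\bM$, and
\[
\Shv(\tau_1\bs\chG_F/\tau_2)=\Fun_{\bH}\big(\Shv(\chG_F/\tau_1),\Shv(\chG_F/\tau_2)\big).
\]
Let $\Shv_c$ denote the full subcategory of functors which preserve compact objects.

If $\tau_1,\tau_2$ are spherical and $K_1\supset\Io$, then $\Shv(\tau_1\bs\chG_F/\tau_2)$ consists of all equivariant sheaves on $\chG_F$ which are locally constant along the $I\times K_2$-orbits (Section \ref{s:geom}). For two parahorics, $\Shv_c$ is the bounded constructible equivariant derived category. In general, our definition is the one used for the bi-Whittaker category in \cite{DT2}, and it plays the role of the Steinberg--Whittaker categories of \cite{CD}.

\sss\label{s:specdata} Let $G$ be the split dual group over $k$, with maximal torus $T=\Spec R$ and negative Borel subgroup $B$. Set
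\[
Y=G/G,\qquad X=B/B=\wt G/G,\qquad \St=X\times_YX,
\]
where $\wt G=G\times^BB$. The category $\Coh(\St)$ acts on sheaves on $\wt G$ by integral transforms. It contains braid kernels $\Delta_w,\nabla_w$, indexed by the extended affine Weyl group, and reflection kernels $\Theta_s$ for $s\in S_a$. These match the sheaves of the same names in $\bH$, and they have a purely coherent construction (Section \ref{s:intrinsic}). For instance, if $s\in S$ then $\Theta_s$ is the structure sheaf of $X\times_{P_s/P_s}X$.

Let $\cT_J$ be the category of products $\Theta_{s_1}*\cdots*\Theta_{s_n}$ with $n\geq0$ and $s_i\in J$. By applying reflection kernels to $\cO$ we obtain an equivariant tilting bundle $\cE$ on $\wt G$ (Corollary \ref{c:tilt}). Set $\cA=\End_{\wt G}(\cE)^{\op}$. For a condition $\tau$, define
\begin{equation}\label{e:alg}
\cA_\tau=\bigoplus_{\Theta\in\cT_J}\Hom_{\wt G}(\cE,\Theta*\cE)\otimes_k\Hom_{\bM}(\Theta\cdot m,m)\Big/\big\langle\, g\circ f\otimes\varphi-f\otimes\varphi\circ g\,\big\rangle ,
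\end{equation}
where $g$ runs over the morphisms of $\cT_J$. All the $\Hom$ complexes here turn out to lie in degree zero. The product of $f\otimes\varphi$ in the summand $\Theta$ with $f'\otimes\varphi'$ in the summand $\Theta'$ is
\[
\big((\Theta*f')\circ f\big)\otimes\big(\varphi\circ(\Theta\cdot\varphi')\big),
\]
in the summand $\Theta*\Theta'$. Thus $\cA_\tau$ is a $G$-equivariant $\cO(G)$-algebra under $\cA$. The loop group does not enter \eqref{e:alg}: the first factor is coherent geometry on $G$, and the second concerns the finite flag variety of $\chL_J$.

Write $\Coh(\cA_{\tau_1},\cA_{\tau_2})$ for the category of $G$-equivariant modules over the derived tensor product $\cA_{\tau_1}\otimes_{\cO(G)}\cA_{\tau_2}^{\op}$ with bounded, finitely generated cohomology. Let $\Coh_{\Nilp}$ be the thick subcategory generated by the bimodules induced from coherent $\cA$-bimodules.

\begin{introthm}\label{t:A}
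Let $\tau,\tau_1,\tau_2$ be equivariance conditions.
\begin{enumerate}
\item The algebra $\cA_\tau$ is finite over $\cO(G)$, and the derived form of the tensor product \eqref{e:alg} has no higher homology. If $k$ is an algebraically closed field, then $\cA_\tau$ has finite global dimension.
\item There are equivalences
\[
\Shv_c(\tau_1\bs\chG_F/\tau_2)\simeq\Coh(\cA_{\tau_1},\cA_{\tau_2}),\qquad
\Shv(\tau_1\bs\chG_F/\tau_2)\simeq\Ind\Coh_{\Nilp}(\cA_{\tau_1},\cA_{\tau_2}).
\]
The first of these assemble into an equivalence of $(\infty,2)$-categories, taking convolution to the tensor product of bimodules. The second is obtained by restricting the first to compact objects and ind-completing.
\end{enumerate}
\end{introthm}

\sss For parahorics, the finite flag variety disappears from the answer too. Call a spherical condition \emph{parahoric} if $K$ is connected and its image contains the derived subgroup of $\chL_J$. Then $\bM=\Mod_\Lambda$ for a quotient $\Lambda=R/\fa$. For $K=\bP_J$ we have $\Lambda=k$. For $s\in S_a$, let $\cI_s\subset\cA$ be the annihilator of $\Ext^1_{\wt G}(\cE,\Delta_s*\cE)$.

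\begin{introthm}\label{t:B}
Let $J\subset S_a$ be any subset with $W_J$ finite. For a parahoric condition,
\[
\cA_\tau\simeq\cA\Big/\Big(\fa\cA+\sum_{s\in J}\cI_s\Big).
\]
For the Whittaker condition, $\cA_\tau$ is a projective $\cO(G)$-module.
\end{introthm}

\sss We now compare with \cite{CD}. A subset $J\subset S$ gives a parabolic $P=U_PL$ in $G$. To the Whittaker condition attach $Z_\tau=P/P$ and $n(\tau)=0$. For a parahoric condition, $D=\Spec\Lambda$ lies in the center of $L$; attach $Z_\tau=(U_P\times D)/P$ and $n(\tau)=1$. We write $\Coh^{(n)}$ for sheaves twisted by the $n$th power of the gerbe of Section \ref{s:twist}. This gerbe is trivial if some weight of $G$ pairs to $1$ with every simple coroot.

\begin{introthm}\label{t:C}
For parahoric or Whittaker conditions with $J_1,J_2\subset S$, there are equivalences
\[
\Coh(\cA_{\tau_1},\cA_{\tau_2})\simeq\Coh^{(n(\tau_1)-n(\tau_2))}(Z_{\tau_1}\times_YZ_{\tau_2}),
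\]
compatible with convolution. If $k$ is a field of characteristic zero, they identify $\Coh_{\Nilp}$ with the complexes of nilpotent singular support.
\end{introthm}

Take $k=\mathbb C$, restrict to unipotent monodromy, and pass to Lie algebras by the exponential. Then Theorems \ref{t:A} and \ref{t:C} give the Betti form of the six equivalences in the main theorem of \cite{CD}. The twist does not appear there, and Remark \ref{r:twist} shows that it is needed for $\chG=SL_2$.

\sss Our starting point is the equivalence of Dhillon--Taylor, recalled in Theorem \ref{t:DT}. The strategy of matching algebra objects in the affine Hecke category, and of recognizing the Whittaker algebra by its generic support, comes from \cite{CD}. One family of their equivalences is due to Bezrukavnikov--Losev \cite{BL}; see also \cite[\S5]{Zh}. The modular Iwahori case was first treated, away from small primes, by Bezrukavnikov--Riche \cite{BR2}.

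The algebra $\cA$ is a multiplicative and integral form of the noncommutative resolution of Bezrukavnikov--Mirkovi\'c \cite{BM}. We follow their construction by reflection functors, which rests on the braid group action of \cite{BR1}. For parabolic subgroups of $G$, in characteristic zero or large characteristic, the corresponding algebras are studied in \cite{BL,Pr,DK}. The induction in Proposition \ref{p:sph} is modeled on that of Beilinson--Ginzburg--Soergel \cite{BGS}.

Some Morita model for $\Shv(\chG_F/\tau)$ exists on formal grounds. The substance of Theorem \ref{t:A} is that it is the ordinary algebra \eqref{e:alg}. This rests on the two-sided estimate in Proposition \ref{p:estimate}.

\sss We indicate what is not proved here. We do not treat subgroups of positive depth. For a general spherical subgroup, the module $\bM$ remains an input, and we do not express it in terms of the dual group. Finally, $\Coh_{\Nilp}$ is described by singular support only in the situation of Theorem \ref{t:C}.

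\subsection{Organization of the paper}

\sss Section \ref{sec:spec} concerns only the spectral side, and Section \ref{sec:aut} only the automorphic side. Section \ref{sec:main} compares them and proves the three theorems.

\medskip
\noindent\textbf{Conventions and notation.} Categories are stable $k$-linear $\infty$-categories. Functors, fiber products and $\Hom$ are derived, and a superscript $c$ denotes compact objects. We write $W$ for the Weyl group and $\wt W=W\ltimes\bX$, with translations $t_\lambda$. As in \cite{DT2}, the line bundle $\cO(\lambda)$ on $\wt G$ is ample for strictly dominant $\lambda$, and for $w\in W$ we have
\begin{equation}\label{e:length}
\ell(wt_\nu)=\ell(t_\nu)+\ell(w)\quad(\nu\text{ antidominant}),\qquad
\ell(wt_\mu)=\ell(t_\mu)-\ell(w)\quad(\mu\text{ strictly dominant}).
\end{equation}
The monoid spanned by the positive roots of $G$ is $Q^+$.

\section{Spectral affine Hecke categories}\label{sec:spec}

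\subsection{Overview}

\sss We first rewrite convolution categories as categories of bimodules. We then collect some facts about the Grothendieck resolution and its parabolic variants.

\subsection{Kernels and bimodules}

\sss A \emph{sheaf of categories} on $Y$ is a compatible family of presentable $\QC(Y')$-linear categories, indexed by affine schemes $Y'\to Y$. Any stack $Z=\wt Z/G$, with $\wt Z$ a $G$-scheme projective over $G$, defines one. By \cite{BFN}, applied over each $Y'$, and descent, the morphisms from $Z_2$ to $Z_1$ form the category $\QC(Z_1\times_YZ_2)$. Composition is convolution. An algebra in $\QC(Y)$ also defines a sheaf of categories, and the morphisms between two such are the bimodules.

\sss\label{s:twist} Let $G^\natural$ be the central extension of $G$ by $\mathbb G_m$ with character lattice $\bX\oplus\bZ\varepsilon$, where $\varepsilon$ has weight one on $\mathbb G_m$ and pairs to $-1$ with every simple coroot. The weight $n$ part of $\QC(\wt Z/G^\natural)$ defines a sheaf of categories $Z^{(n)}$. Morphisms from $Z_2^{(n_2)}$ to $Z_1^{(n_1)}$ are kernels of weight $n_1-n_2$. This is the meaning of $\Coh^{(n)}$ in Theorem \ref{t:C}.

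\begin{lemma}\label{l:morita}
For $i=1,2$, let $E_i$ be an equivariant perfect complex of weight $n_i$ which generates $\QC(\wt Z_i)$, and set $\cB_i=\End_{\wt Z_i}(E_i)^{\op}$. Then $K\mapsto\Hom_{\wt Z_1}(E_1,K*E_2)$ identifies the kernels of weight $n_1-n_2$ with the $(\cB_1,\cB_2)$-bimodules in $\QC(Y)$. This is compatible with composition, and it matches the coherent objects.
\end{lemma}

\begin{proof}
Locally on $Y$, the object $E_i$ is a compact generator. So $\Hom(E_i,-)$ identifies the sheaves of categories attached to $Z_i^{(n_i)}$ and $\cB_i$, which gives the first two claims.

Embed $\wt Z_1\times_G\wt Z_2$ in a product of projective spaces over $G$. By properness and Beilinson's resolution of the diagonal, $K$ is coherent if and only if $\Hom(F_1,K*F_2)$ is coherent over $\cO(G)$ for all perfect complexes $F_i$ on $\wt Z_i$. Each $F_i$ lies in the thick closure of $E_i$, so it suffices to take $F_i=E_i$.
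\end{proof}

\subsection{The Grothendieck resolution}

\sss\label{s:steinberg} For $J\subset S$, put $Y_J=P/P$ and $\St_J=X\times_{Y_J}X$. Let $\phi_J:X\to Y_J$ be the natural map, and write $\pi=\phi_S$. The tangent complex of each $Y_J$ has rank zero and trivial determinant. Hence $\phi_J^!\simeq\phi_J^*$. In particular, for perfect complexes $F,F'$ on $\wt G$, Grothendieck duality gives
\begin{equation}\label{e:serre}
\Hom_{\wt G}(F,F')^\vee\simeq\Hom_{\wt G}(F',F)
\end{equation}
as perfect complexes of $\cO(G)$-modules.

Stratify $\St_J$ by the relative position $w\in W_J$ of the two Borel subgroups. The strata are the stacks $B_w/B_w$, with $B_w=B\cap wBw^{-1}$. They all have the expected dimension. So, over $\bZ$, the stack $\St_J$ is a classical local complete intersection, flat over $\bZ$. Each of its components is generically \'etale over $Y$, and therefore $\St_J$ is reduced. The component indexed by $w$ dominates the graph of $w$ in $T\times T$.

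\begin{lemma}\label{l:vanish}
If $\mu$ is dominant, then $H^i(\wt G,\cO(\mu))=0$ for $i>0$.
\end{lemma}

\begin{proof}
The cohomology is coherent over $\cO(G)$ and its formation commutes with derived base change. By Nakayama's lemma over $\bZ$, we may assume that $k$ is an algebraically closed field.

We use the following results of van der Kallen and Mathieu \cite{vdK1,Ma,vdK2}. They concern the dual Joseph modules $P(\lambda)$, which are spaces of sections of dominant line bundles on Schubert varieties, and the submodules $Q(\lambda)$ of sections vanishing on the boundary.
\begin{enumerate}
\item The $B\times B$-module $\cO(B)$ has an exhaustive filtration with subquotients of the form $P(\lambda)\boxtimes Q(\lambda')$.
\item We have $H^i(B,P(\lambda)\otimes Q(\lambda'))=0$ for $i>0$.
\item The class of $B$-modules filtered by the $P(\lambda)$ is stable under tensoring with a dominant character, and with a $G$-module having a good filtration.
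\end{enumerate}
These pass from simply connected groups to reductive groups through a central isogeny. Now
\[
H^i(\wt G,\cO(\mu))=H^i\big(B,\cO(B)\otimes\mu\otimes\cO(G)\big),
\]
and $\cO(G)$ has a good filtration. The lemma follows.
\end{proof}

\begin{lemma}\label{l:basechange}
The category $\Coh(\St)$ is generated, as a thick subcategory, by complexes obtained by base change from $\bZ$.
\end{lemma}

\begin{proof}
Coherent sheaves extend from open substacks. By d\'evissage, it is enough to show that $\Coh(B_w/B_w)$ is generated by the line bundles $\cO(\lambda)$. This stack is regular and has the resolution property, so vector bundles generate.

The ring $\cO(B_w)$ is graded by $Q^+$, with degree zero part $R$. As a graded module, a vector bundle $\cV$ is therefore induced from a graded projective $R$-module. If $\lambda$ is a minimal weight, then $\cV_\lambda$ is fixed by the unipotent radical of $B_w$. Hence $\cO(\lambda)\otimes_R\cV_\lambda$ is an equivariant subbundle of $\cV$, and we conclude by induction on the number of generating weights.
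\end{proof}

\subsection{Parabolic Springer stacks}

\sss\label{s:aD} Let $J\subset S$, and let $D$ be a closed subscheme of the center of $L$ which is smooth over $k$. Consider the correspondence
\[
X\xleftarrow{\ i\ }X_D=(U_P\times D)/B\xrightarrow{\ q\ }Z_D=(U_P\times D)/P .
\]
It defines a morphism of sheaves of categories
\[
a_D:X\to Z_D^{(1)},\qquad F\mapsto q_*(i^*F\otimes\cO(\varepsilon)),
\]
with right adjoint $a_D^R=i_*(q^!(-)\otimes\cO(-\varepsilon))$.

\begin{lemma}\label{l:aD}
\begin{enumerate}
\item The functors $\phi_{J*}$ and $a_D$ take a perfect generator to a perfect generator.
\item We have $a_D\circ\phi_s^*=0$ for $s\in J$.
\item Suppose that $J=S$ and that $\nu$ is antidominant. Then $\Hom(a_D\circ\cO(\nu),a_D)$ is $\cO(D)$ if $\nu=0$, and vanishes otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both functors preserve perfect complexes, so we must show that their right adjoints are conservative. This is clear for $a_D^R$. We have $\phi_{J*}\phi_J^!F\simeq F\otimes\phi_{J*}\cO$. The perfect complex $\phi_{J*}\cO$ has generic rank $|W_J|$ over $\bZ$, and hence full support. Tensoring with such a complex is conservative.

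(2) Both $\phi_s\circ i$ and $q$ factor through $(U_P\times D)/P_s$. The line bundle $\cO(\varepsilon)$ has degree $-1$ on the fibers $P_s/B$.

(3) We have $Z_D\times_YX\simeq D\times(\mathrm{pt}\times_{G/B}\mathrm{pt})/B$. The kernel of $a_D$ is the structure sheaf of $D\times\mathrm{pt}/B$, twisted by $\varepsilon$. Its nonequivariant self-extensions are $\cO(D)\otimes\Sym(\mathfrak g/\mathfrak b[-2])$, whose weights lie in $Q^+$. We must take the $B$-cohomology after twisting by $-\nu$.

For a $B$-module $N$, the complex $R\Gamma(B,N)$ has terms $(N\otimes\cO(U)^{\otimes j})^T$, where $U$ is the unipotent radical. The weights of $\cO(U)$ lie in $Q^+$, and its zero weight space is $k$. So there is no contribution unless $\nu\in Q^+$, which for antidominant $\nu$ means $\nu=0$. In that case only $\cO(D)$ contributes.
\end{proof}

\begin{lemma}\label{l:ss}
Let $k$ be a field of characteristic zero. For $j=1,2$, let $b_j$ be a morphism of the form $\phi_{J*}$ or $a_D$, with target $Z_j$. The kernels $b_1\circ h\circ b_2^R$, for $h\in\Coh(\St)$, generate the thick subcategory of coherent kernels with nilpotent singular support.
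\end{lemma}

\begin{proof}
In the twisted case, work with quotients by $G^\natural$. Write $X_j$ for $X$ or $X_D$ respectively. Up to a shifted line bundle, our functor is pullback to $X_1\times_YX_2$ along a quasi-smooth closed embedding, followed by a proper pushforward. By \cite[Proposition 7.6.4, Theorem 7.8.2 and \S8.4]{AG}, such functors generate the category whose singular support is obtained by transporting the source condition through the correspondence.

Identify $\mathfrak g^*$ with $\mathfrak g$. A singular covector at $(z_1,z_2)$ over $g\in G$ is an element $\xi\in\mathfrak g$ which is fixed by $g$ and conormal to both $Z_j$. It lies in the transported set exactly when each $z_j$ lifts to a point of $X_j$ whose Borel subalgebra contains $\xi$ in its nilradical. This forces $\xi$ to be nilpotent.

Conversely, let $\xi$ be nilpotent. If $Z_j=Y_J$, then $\xi\in\mathfrak u_P$, and any Borel subgroup of $P$ containing $g$ provides a lift. If $Z_j=Z_D$, then $\xi\in\mathfrak p$, so $\xi$ lies in the nilradical of some Borel subgroup of $P$. Every such subgroup contains $g\in U_PD$.
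\end{proof}

\section{Automorphic affine Hecke categories}\label{sec:aut}

\subsection{Overview}

\sss We recall the structure of $\bH$, attach an algebra in $\bH$ to each admissible module, and bound its costalks. We then prove that spherical subgroups give admissible modules.

\subsection{Standard and tilting sheaves}

\sss\label{s:facts} For $w\in\wt W$, let $\Delta_w$ and $\nabla_w$ be the standard and costandard extensions of the universal local system on the corresponding orbit. The \emph{costalks} of $N\in\bH$ are the complexes $\Hom(\Delta_w,N)$. We use the following facts from \cite{Ta,DT1,DT2}.
\begin{enumerate}
\item The complex $\Hom(\Delta_w,\nabla_v)$ is $R$ if $w=v$, and zero otherwise. The left and right actions of $R$ on $\Delta_w$ and $\nabla_w$ differ by the image of $w$ in $W$.
\item An object is compact if and only if its costalks are perfect over $R$ and almost all zero. It is then a successive extension of the $\nabla_w$, tensored over $R$ with its costalks.
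\item If lengths add, then $\Delta_v*\Delta_w\simeq\Delta_{vw}$ and $\nabla_v*\nabla_w\simeq\nabla_{vw}$. The inverse of $\Delta_w$ is $\nabla_{w^{-1}}$.
\item Let $s\in S_a$ correspond to the root $\alpha$ of $G$. Then $\Ext^1(\one,\Delta_s)\simeq R/(1-e^\alpha)$, and there are triangles
\begin{equation}\label{e:tri}
\Delta_s\to\nabla_s\to\cone(\one\xrightarrow{1-e^\alpha}\one),\qquad
\Delta_s\to\Theta_s\to\one,\qquad
\one\to\Theta_s\to\nabla_s .
\end{equation}
\item Soergel's functor is a monoidal functor from $\bH_J$ to $R$-bimodules. It takes each $\Delta_w$ to a bimodule which is free of rank one on either side. It is given by vanishing cycles along a generic character, so for $J\subset S$ it is the restriction of the functor for $S$.
\end{enumerate}
In particular $\bH$ and $\bH_J$ are rigid, and the Whittaker modules are admissible.

A \emph{standard} (resp. \emph{costandard}) \emph{filtration} expresses an object as a finite successive extension of the $\Delta_w$ (resp. $\nabla_w$). Let $\bH^-$ and $\bH^+$ consist of the compact objects whose costalks lie in degrees $\leq0$ and $\geq0$ respectively.

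\begin{lemma}\label{l:costalk}
\begin{enumerate}
\item The object $\Delta_v*\Delta_w$ is a successive extension of objects $\Delta_z[-n]$ with $n\geq0$.
\item On either side, convolution with $\nabla_w$ preserves $\bH^-$, and convolution with $\Delta_w$ preserves $\bH^+$.
\item On either side, convolution with $\Theta_s$ preserves $\bH^-$, $\bH^+$, and the existence of a standard or costandard filtration.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the first triangle of \eqref{e:tri}. If $sw>w$, then $\Delta_s*\Delta_w\simeq\Delta_{sw}$, while $\nabla_s*\Delta_w$ is an extension of $\Delta_{sw}$, $\Delta_w$ and $\Delta_w[1]$. If $sw<w$, then $\nabla_s*\Delta_w\simeq\Delta_{sw}$, while $\Delta_s*\Delta_w$ is an extension of $\Delta_{sw}$, $\Delta_w$ and $\Delta_w[-1]$. The same holds on the right. This gives (1), and (2) follows by adjunction.

The other two triangles now show that $\Theta_s$ preserves $\bH^\pm$. They also show that $\Theta_s*\Delta_w$ is an extension of $\Delta_w$ and $\Delta_{sw}$: use the second triangle if $sw>w$, and the third if $sw<w$. Costandard objects are treated in the same way.
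\end{proof}

\sss It follows that the $\Hom$ complexes in $\cT_J$ lie in degree zero. By triangularity, $\cT_J$ generates $\bH_J^c$. Likewise, $\bH^c$ is generated by the products of the $\Theta_s$ and the $\nabla_\omega$ with $\ell(\omega)=0$.

\begin{lemma}\label{l:theta}
Let $k=\bZ$. Any extension of $\one$ by $\Delta_s$ whose class generates $\Ext^1(\one,\Delta_s)$ is isomorphic to $\Theta_s$. So is any object which fits into both of the last two triangles of \eqref{e:tri}. Consequently, for every $k$, the object $\Theta_s$ is self-dual and $\Theta_s*\Theta_s\simeq\Theta_s^{\oplus2}$.
\end{lemma}

\begin{proof}
Two generators differ by a unit of $\bZ[\bX/\bZ\alpha]$. The group $\bX/\bZ\alpha$ is a lattice, or a lattice times $\bZ/2$. In the second case, the two characters of $\bZ/2$ embed the group ring into pairs of Laurent polynomials which are congruent modulo $2$. In both cases we see that the units are $\pm e^\lambda$, so they lift to $R$. Hence all extensions with generating class are isomorphic.

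If an object $\Theta$ fits into both triangles, then $\Ext^1(\one,\Theta)=0$ by the third. So the class of the second is a generator. This applies to $\Theta_s$ and to its dual.

Similarly, the class of the third triangle generates $\Ext^1(\nabla_s,\one)$. Convolving it with $\Delta_s$ gives $\Delta_s*\Theta_s\simeq\Theta_s$. Thus $\Theta_s*\Theta_s$ is an extension of $\Theta_s$ by itself, and any such extension splits.
\end{proof}

\subsection{The algebra of an admissible module}

\sss\label{s:Atau} Let $\tau=(J,\bM)$ be an equivariance condition. Define the algebra $A_\tau\in\bH_J$ of internal endomorphisms of $m$ by
\[
\Hom(h,A_\tau)=\Hom_{\bM}(h\cdot m,m).
\]
Since $\bH_J$ is rigid and $m$ is a compact generator, the Barr--Beck theorem identifies $\bM$ with the right $A_\tau$-modules in $\bH_J$. Hence $\Shv(\chG_F/\tau)$ is the category of right $A_\tau$-modules in $\bH$. Moreover, $\Shv(\tau_1\bs\chG_F/\tau_2)$ is the category of $(A_{\tau_1},A_{\tau_2})$-bimodules, with composition given by the relative tensor product \cite[\S4.8]{HA}.

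For a Whittaker condition we write $A_\tau=\Xi_J$, and we put $\Xi=\Xi_S$. The costalks of $\Xi_J$ on $W_J$ are free of rank one, so it has a costandard filtration in which each $\nabla_w$ with $w\in W_J$ occurs once. We have $\Delta_w\cdot m\simeq m$, and so $\Delta_w*\Xi_J\simeq\Xi_J$ for $w\in W_J$. Taking $w$ to be the longest element $w_J$ shows that $\Xi_J$ also has a standard filtration.

\begin{prop}\label{p:bounds}
The complexes $\Hom(\Theta\cdot m,m)$, for $\Theta\in\cT_J$, lie in degree zero. Moreover,
\[
A_\tau\in\bH^-\qquad\text{and}\qquad\Delta_{w_J}*A_\tau\in\bH^+ .
\]
\end{prop}

\begin{proof}
Each $\Theta_s$ is $t$-exact and self-adjoint, so $\Theta\cdot m$ is a projective $\fE$-module. This gives the first claim.

Since $\nabla_s=\cone(\one\to\Theta_s)$, every $\nabla_w$ with $w\in W_J$ acts right $t$-exactly. It also preserves perfect complexes, being invertible. Therefore
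\[
\Hom(\Delta_w,A_\tau)=\Hom(m,\nabla_{w^{-1}}\cdot m)
\]
is perfect over $R$ and lies in degrees $\leq0$. For $w\in W_J$ we have $\nabla_{w_J}*\Delta_w\simeq\nabla_{w_Jw}$, so
\[
\Hom(\Delta_w,\Delta_{w_J}*A_\tau)=\Hom(\nabla_{w_Jw}\cdot m,m)
\]
lies in degrees $\geq0$. The costalks outside $W_J$ vanish.
\end{proof}

\begin{lemma}\label{l:compact}
A right $A_\tau$-module in $\bH$ is compact if and only if its underlying object is. Consequently, $\Shv_c(\tau_1\bs\chG_F/\tau_2)$ consists of the bimodules whose underlying object is compact.
\end{lemma}

\begin{proof}
One direction follows from the compactness of $A_\tau$. Conversely, let $F$ be a module whose underlying object is compact. The stratification of $\chG_F$ by the double cosets $Iy\bP_J$ is compatible with the right action of $\bH_J$. So $F$ is a finite extension of modules $\Delta_y*F_y$, where $y$ is minimal in $yW_J$ and $F_y$ is an $A_\tau$-module in $\bH_J$ with compact underlying object.

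The complex of $\fE$-modules corresponding to $F_y$ is $\Hom(\one,F_y)$. It is perfect over $R$, and hence perfect over $\fE$ by admissibility. Thus $F$ is compact.

For the last claim, note that the functor defined by a bimodule $F$ takes the compact generator $h*A_{\tau_1}$ to $h*F$.
\end{proof}

\subsection{Spherical subgroups}

\begin{prop}\label{p:sph}
The module $\bM$ attached to a spherical condition $(K,\chi)$ is admissible. For a parahoric condition, $\bM=\Mod_\Lambda$ with $\Lambda=R/\fa$, and $\Theta_s$ acts by zero for every $s\in J$.
\end{prop}

\begin{proof}
The smooth variety $\bP_J/K$ is homogeneous under $\chL_J$, and the Borel subgroup $\chB_J\subset\chL_J$ has finitely many orbits $O_x$ on it. Each $O_x$ is an affine variety, fibered in affine spaces over a quotient torus of $\chT$.

Twisted local systems on $O_x$ are therefore modules over a twisted group ring $\Lambda_x$ of the lattice $\pi_1(O_x)$. This ring is an iterated skew Laurent extension of $k$, so it is Noetherian of finite global dimension. It is finite over $R$, since $\pi_1(\chB_J)$ has image of finite index in $\pi_1(O_x)$.

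Links of strata have the homotopy type of finite complexes. Hence the gluing functors commute with colimits, and they preserve the objects whose stalks are perfect over $R$. It follows that these are the compact objects of $\bM$. They are stable under perverse truncation, and the $\Hom$ complexes between them are perfect over $R$.

We use Artin vanishing for weakly constructible sheaves \cite[\S10.3]{KS}: for an affine morphism $f$, the functor $f_!$ is left $t$-exact and $f_*$ is right $t$-exact. First, it shows that the $!$- and $*$-extensions $\Delta_x,\nabla_x$ of $\Lambda_x[\dim O_x]$ are perverse. Second, for $s\in J$ we have
\begin{equation}\label{e:radon}
\Delta_s\cdot F\simeq f_!\big(k_{\mathbb A^1}[1]\boxtimes F\big),
\end{equation}
where $f:\mathbb A^1\times\bP_J/K\to\bP_J/K$ is the action of the root subgroup of $s$, composed with a lift of $s$. So $\Delta_s$ is left $t$-exact and its inverse $\nabla_s$ is right $t$-exact. By \eqref{e:tri}, the functor $\Theta_s$ is $t$-exact.

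Next we construct, for each closed union of orbits $Z$, a compact perverse generator $m_Z$ of the sheaves supported on $Z$, such that $\Hom(m_Z,-)$ is $t$-exact on that category. Let $O_x$ be open in $Z$, with complement $i:Z'\to Z$. By induction we have $m'=m_{Z'}$. Since $i^!\Delta_x\simeq i^*\nabla_x[-1]$ lies in perverse degrees $\leq1$, the complex $\Hom(m',\Delta_x)$ lies in degrees $\leq1$. A finite set of generators of $\Ext^1(m',\Delta_x)$ defines an extension of perverse sheaves
\[
0\to\Delta_x^{\oplus n}\to m''\to m'\to0 .
\]
As $\Hom(\Delta_x,\Delta_x)$ lies in degree zero, $\Hom(m'',\Delta_x)$ lies in degrees $\leq0$. For $F$ supported on $Z'$, we have $\Hom(m'',F)=\Hom(m',F)$. The connective objects on $Z$ are generated under colimits and extensions by $\Delta_x$ and the connective objects on $Z'$. So $\Hom(m'',-)$ is right $t$-exact, and it is left $t$-exact because $m''$ is perverse. Take $m_Z=m''\oplus\Delta_x$.

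For $Z=\bP_J/K$ we obtain $m$, and a $t$-exact equivalence $\bM\simeq\Mod_\fE$ with $\fE=\End(m)^{\op}$ finite over $R$. A finitely generated $\fE$-module is the zeroth cohomology of a perfect complex. It is therefore perfect, because compact objects are stable under truncation.

For a parahoric condition, $\bP_J/K$ is a torus, and $\pi_1(\chB_J)$ surjects onto its fundamental group. So $\fE=\Lambda$ is a quotient of $R$, isomorphic to a Laurent polynomial ring over $k$. By \eqref{e:radon} we have $\Delta_s\cdot\Lambda\simeq\Lambda[-1]$. Hence $\Theta_s\cdot\Lambda$ is the fiber of an endomorphism of $\Lambda$. Since $\Theta_s$ is $t$-exact, this endomorphism is surjective, and hence bijective.
\end{proof}

\sss\label{s:geom} We explain the geometric meaning of our categories for spherical conditions. Convolution maps $\bH\otimes_{\bH_J}\bM$ to the category of $\chi$-twisted sheaves on $\chG_F/K$ which are locally constant along the $I$-orbits. For $y$ minimal in $yW_J$, it sends $\Delta_y\otimes m$ and $\nabla_y\otimes m$ to the $!$- and $*$-extensions of a generator on the stratum $Iy\bP_J/K$. Each of these two families compactly generates on both sides. On both sides, the $\Hom$ from $\Delta_y\otimes m$ to $\nabla_{y'}\otimes m$ is $\End(m)$ if $y=y'$, and zero otherwise. So convolution is an equivalence.

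Suppose that $K\supset\Io$. Then we may choose $J$ so that $\bP_J/K$ is a torus, and $m$ is the $!$-average of $\one$. Forgetting from $K$-equivariance to $\Io$-equivariance is monadic, and the monad is convolution with $A_\tau$. Thus $A_\tau$-modules on either side are the $K$-equivariant objects, with the usual inversion of $\chi$ on the left.

\section{Langlands dual equivalences}\label{sec:main}

\subsection{Overview}

\sss We recall the equivalence at the Iwahori level and prove the main estimate. We then identify the reflection kernels, and deduce Theorems \ref{t:A}, \ref{t:B} and \ref{t:C} in turn.

\subsection{The Iwahori level}

\begin{thm}[Dhillon--Taylor \cite{DT1,DT2}]\label{t:DT}
Let $k=\bZ$. There is an $R$-bilinear monoidal equivalence
\[
\Phi:\bH\simeq\Ind\Coh(\St),
\]
which sends $\nabla_{t_\lambda}$, for $\lambda$ dominant, to $\cO(\lambda)$ on the diagonal. There is also an equivalence of $\bH$-modules
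\[
\bH\otimes_{\bH_S}\Mod_R\simeq\Ind\Perf(X),
\]
where $\bH$ acts on the right-hand side through $\Phi$. It sends $\one\otimes R$ to $\cO_X$.
\end{thm}

\sss The first equivalence extends to any $k$. Indeed, $k$ has a two-term resolution by free abelian groups, so $\Hom(F,F'\otimes k)=\Hom(F,F')\otimes k$ for coherent $F,F'$ over $\bZ$. Base change therefore gives a fully faithful monoidal functor $\bH^c\to\Coh(\St)$ over $k$. It is essentially surjective by Lemma \ref{l:basechange}. From now on we suppress $\Phi$.

The second equivalence shows that $\Delta_w*\cO\simeq\cO$ for $w\in W$. It also shows that $\Xi$ is the internal endomorphism algebra of $\cO_X$. Thus, for $M,N\in\bH^c$,
\begin{equation}\label{e:Xi}
\Hom_X(M*\cO,N*\cO)\simeq\Hom_{\bH}(M,N*\Xi),\qquad\text{and}\qquad\Xi\simeq\pi^!\pi_*
\end{equation}
as algebras. These identities hold over $\bZ$, and hence over $k$.

\subsection{The main estimate}

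\sss For $M,N\in\bH^c$, consider the nonequivariant $\Hom$ complex
\[
\bh(M,N)=\Hom_{\wt G}(M*\cO,N*\cO).
\]
It is an equivariant perfect complex of $\cO(G)$-modules.

\begin{prop}\label{p:estimate}
Suppose that $M$ has a standard filtration. If $N\in\bH^-$, then $\bh(M,N)$ lies in degrees $\leq0$. If $N\in\bH^+$, then $\bh(M,N)$ lies in degrees $\geq0$.
\end{prop}

\begin{proof}
We may assume that $M=\Delta_x$.

An object of $\bH^-$ is built from the $\nabla_y[n]$, with $n\geq0$, by extensions and retracts. So for the first claim we may take $N=\nabla_y$. Then $\bh(M,N)=\bh(\Delta_{y^{-1}}*\Delta_x,\one)$. By Lemma \ref{l:costalk}(1), it suffices to bound $\bh(\Delta_z,\one)$ for each $z$.

Write $z\in Wt_\nu W$ with $\nu$ antidominant. Then $\Delta_z$ is obtained from $\Delta_{t_\nu}$ by convolving on both sides with objects $\Delta_s^{\pm1}$ for $s\in S$. These are invertible and fix $\cO$. Hence
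\[
\bh(\Delta_z,\one)\simeq\bh(\Delta_{t_\nu},\one)=R\Gamma(\wt G,\cO(-\nu)),
\]
which lies in degree zero by Lemma \ref{l:vanish}.

For the second claim, we may replace $x$ by any element of $xW$. So assume that $x=wt_\nu$, with $w\in W$ and $\nu$ antidominant. Write the regular representation over $\bZ$ as a filtered union of representations $V$ which are finite free over $\bZ$. Then
\[
\bh(\Delta_x,N)\simeq\colim_V\Hom_X\big(\Delta_x*(\cO\otimes V^\vee),N*\cO\big).
\]
The bundle $\cO\otimes V^\vee$ on $X$ is filtered by line bundles $\cO(\mu)$. Write $\mu=\nu'+\lambda$, with $\nu'$ antidominant and $\lambda$ dominant. By \eqref{e:length},
\[
\Delta_x*\cO(\mu)\simeq\Delta_{wt_{\nu+\nu'}}*\nabla_{t_\lambda}*\cO .
\]
By \eqref{e:Xi}, the corresponding subquotient of the $\Hom$ complex is
\[
\Hom_\bH\big(\Delta_{wt_{\nu+\nu'}},\,N*\Xi*\Delta_{t_{-\lambda}}\big).
\]
The object $\Xi$ has a standard filtration. So $N*\Xi*\Delta_{t_{-\lambda}}\in\bH^+$ by Lemma \ref{l:costalk}(2), and this subquotient lies in degrees $\geq0$.
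\end{proof}

\begin{cor}\label{c:tilt}
If $M$ and $N$ both have standard and costandard filtrations, then $M*\cO$ is a vector bundle and $\bh(M,N)$ is a projective $\cO(G)$-module in degree zero.

There is a finite sum $\Theta_0$ of products of the $\Theta_s$ and the $\nabla_\omega$, with $\ell(\omega)=0$, such that $\cE=\Theta_0*\cO$ generates $\QC(\wt G)$.
\end{cor}

\begin{proof}
Both $\bh(M,N)$ and $\bh(N,M)$ lie in degrees $\leq0$. They are dual perfect complexes by \eqref{e:serre}, so both are projective modules.

For all dominant $\lambda$, the complexes $\bh(\Delta_{t_{-\lambda}},M)$ and $\bh(M,\nabla_{t_\lambda})$ lie in degrees $\leq0$. By ampleness, the perfect complex $M*\cO$ and its dual both lie in degrees $\leq0$. So it is a vector bundle.

Finitely many line bundles $\cO(\lambda)$ generate $\QC(\wt G)$, because $\wt G$ is projective over an affine scheme. Each is obtained by applying an object of $\bH^c$ to $\cO$, and these objects lie in the thick closure of a single $\Theta_0$.
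\end{proof}

\sss We fix such a $\Theta_0$. This defines the bundle $\cE$ and the algebra $\cA$ of Section \ref{s:specdata}.

\subsection{Reflection kernels}

\begin{prop}\label{p:whit}
For $J\subset S$, there is an isomorphism of algebras $\Xi_J\simeq\phi_J^!\phi_{J*}$. For $s\in S$, we have $\Theta_s\simeq\phi_s^!\phi_{s*}$.
\end{prop}

\begin{proof}
We may take $k=\bZ$. Let $w\in W$, and let $K$ be $\Delta_w$ or $\nabla_w$. For strictly dominant $\lambda$ and $\mu$, we have $\nabla_{t_\lambda}*K*\nabla_{t_\mu}\in\bH^-$. This follows from Lemma \ref{l:costalk}(2), since $\Delta_w*\nabla_{t_\mu}\simeq\nabla_{wt_\mu}$ by \eqref{e:length}. Proposition \ref{p:estimate} now shows that
\[
R\Gamma\big(\wt G\times_G\wt G,\,K\otimes(\cO(\lambda)\boxtimes\cO(\mu))\big)=\bh(\one,\nabla_{t_\lambda}*K*\nabla_{t_\mu})
\]
lies in degrees $\leq0$. By ampleness, so does the coherent complex $K$.

The inverse of an invertible kernel $K$ is its adjoint, namely the transpose of $\mathscr{H}om(K,\cO_\St)$. Applying this to $\Delta_w=\nabla_{w^{-1}}^{-1}$ and to $\nabla_w=\Delta_{w^{-1}}^{-1}$, we find that both are sheaves, and that each is the dual of a sheaf. Their associated points are therefore generic points of $\St$. By $R$-bilinearity, only the component indexed by $w$ can occur.

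The algebra $\Xi_J$ is the image of $\Xi$ under the right adjoint to $\bH_J\subset\bH$. So there is a triangle $\Xi_J\to\Xi\to Q$, where $\Xi_J$ is filtered by the $\nabla_w$ with $w\in W_J$, and $Q$ by those with $w\in W\setminus W_J$. By \eqref{e:Xi}, the kernel of $\Xi$ is $\cO_\St$. Hence $\Xi_J\subset\cO_\St$ is the subsheaf of sections which vanish on the components not contained in $\St_J$.

On the other hand, let $\iota:\St_J\to\St$ be the inclusion. The map of algebras $\phi_J^!\phi_{J*}\to\pi^!\pi_*$ is given on kernels by $\iota_*\iota^!\cO_\St\to\cO_\St$. Here $\iota^!\cO_\St\simeq\cO_{\St_J}$ lies in degree zero. So this map is the inclusion of the annihilator of the ideal of $\St_J$. As $\St$ is reduced, this is the same subsheaf.

Thus the algebra $\phi_J^!\phi_{J*}$ lies in $\bH_J$, and its map to $\Xi$ identifies it with $\Xi_J$.

Finally, $\Xi_s$ is an extension of $\nabla_s$ by $\one$, and $\Delta_s*\Xi_s\simeq\Xi_s$. So it fits into both triangles for $\Theta_s$, and Lemma \ref{l:theta} gives $\Xi_s\simeq\Theta_s$.
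\end{proof}

\sss\label{s:intrinsic} We can now construct the kernels of Section \ref{s:specdata} without reference to $\bH$. For $s\in S$, the kernel $\nabla_s$ is the cone of the unit $\one\to\phi_s^!\phi_{s*}$. Every $\Delta_w$ and $\nabla_w$ is a product of these kernels, their inverses, and a line bundle on the diagonal. For any $s\in S_a$, the kernel $\Theta_s$ is then characterized over $\bZ$ by Lemma \ref{l:theta}.

\subsection{Arbitrary equivariance conditions}

\sss By Lemma \ref{l:morita}, the functor
\[
\Psi(h)=\bh(\Theta_0,h*\Theta_0)=\Hom_{\wt G}(\cE,h*\cE)
\]
is a monoidal equivalence from $\bH^c$ to the coherent $\cA$-bimodules in $\QC(Y)$. We extend it to a continuous monoidal functor from $\bH$ to all $\cA$-bimodules.

\begin{prop}\label{p:discrete}
The algebra $\Psi(A_\tau)$ lies in degree zero and is finite over $\cO(G)$. It is the derived form of \eqref{e:alg}. In particular, $\Psi(A_\tau)\simeq\cA_\tau$.
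\end{prop}

\begin{proof}
The object $A_\tau$ is compact, so $\Psi(A_\tau)$ is coherent. By Proposition \ref{p:bounds} and Lemma \ref{l:costalk}, we have $A_\tau*\Theta_0\in\bH^-$. So $\Psi(A_\tau)$ lies in degrees $\leq0$ by Proposition \ref{p:estimate}.

Since $\Delta_{w_J}$ is invertible, we also have
\[
\Psi(A_\tau)\simeq\bh\big(\Delta_{w_J}*\Theta_0,\ \Delta_{w_J}*A_\tau*\Theta_0\big).
\]
The first argument has a standard filtration. The second lies in $\bH^+$, again by Proposition \ref{p:bounds} and Lemma \ref{l:costalk}. So $\Psi(A_\tau)$ lies in degrees $\geq0$.

The objects of $\cT_J$ are compact generators of $\bH_J$, with $\Hom$ complexes in degree zero. So $h\mapsto\Hom(-,h)$ identifies $\bH_J$ with the derived category of right $\cT_J$-modules. A continuous functor out of this category is the derived tensor product with its restriction to $\cT_J$. Hence
\[
\Psi(A_\tau)\simeq\Hom(-\cdot m,m)\overset{L}{\otimes}_{\cT_J}\Psi(-).
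\]
Both factors lie in degree zero, so the zeroth cohomology is \eqref{e:alg}.

Explicitly, $f\otimes\varphi$ corresponds to the composite $\cE\to\Theta*\cE\to A_\tau*\cE$ of $f$ with the map classified by $\varphi$. The product of $A_\tau$ sends the maps classified by $\varphi$ and $\varphi'$ to the map classified by $\varphi\circ(\Theta\cdot\varphi')$. This gives the stated multiplication.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}(2)]
An algebra in $\cA$-bimodules is the same as an algebra in $\QC(Y)$ under $\cA$. Bimodules over such algebras, and their relative tensor products, may be formed in either category. The functor $\Psi$ is monoidal and commutes with bar constructions. By Section \ref{s:Atau} and Proposition \ref{p:discrete}, it therefore induces a functor of $(\infty,2)$-categories, sending $\Shv(\tau_1\bs\chG_F/\tau_2)$ to $(\cA_{\tau_1},\cA_{\tau_2})$-bimodules.

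The algebras $A_{\tau_i}$ are compact. So bimodule structures on compact objects, and the maps between them, are described entirely inside $\bH^c$, where $\Psi$ is an equivalence onto the coherent $\cA$-bimodules. By Lemma \ref{l:compact}, we obtain
\[
\Shv_c(\tau_1\bs\chG_F/\tau_2)\simeq\Coh(\cA_{\tau_1},\cA_{\tau_2}).
\]

The category $\Shv(\tau_1\bs\chG_F/\tau_2)$ is compactly generated by the free bimodules $A_{\tau_1}*h*A_{\tau_2}$ with $h\in\bH^c$. They lie in $\Shv_c$, and correspond to the generators $\cA_{\tau_1}\otimes_\cA\Psi(h)\otimes_\cA\cA_{\tau_2}$ of $\Coh_{\Nilp}$. This gives the second equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}(1)]
By Proposition \ref{p:discrete}, only the global dimension remains. Let $k$ be an algebraically closed field.

We first show that every finitely generated $G$-equivariant right $\cA_\tau$-module $N$ is perfect. By Lemma \ref{l:compact}, the coherent bimodule $\cA\otimes_{\cO(G)}N$ lies in the thick closure of the bimodules $\Psi(h)\otimes_\cA\cA_\tau$ with $h\in\bH^c$. Since $\wt G$ is regular, each $\Psi(h)$ is a perfect right $\cA$-module. So $\cA\otimes_{\cO(G)}N$ is perfect over $\cA_\tau$. As $\cA$ is faithfully projective over $\cO(G)$, the same holds for $N$.

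Let $\Sigma\subset G$ be the set of points $g$ such that $\cA_\tau$, localized at $(g,g)$, has infinite projective dimension over $\cA_\tau\otimes_k\cA_\tau^{\op}$. This set is closed and stable under conjugation. For simple modules $N_1,N_2$ we have
\[
\Ext_{\cA_\tau\otimes_k\cA_\tau^{\op}}\big(\cA_\tau,\Hom_k(N_1,N_2)\big)=\Ext_{\cA_\tau}(N_1,N_2).
\]
So a closed point $g$ lies outside $\Sigma$ if all the simple modules supported at $g$ are perfect.

If $\Sigma$ is nonempty, it contains a semisimple element $g$. The centralizer of $g$ is smooth, so it preserves the radical of the fiber of $\cA_\tau$ at $g$. The semisimple quotient $N_g$ of this fiber therefore spreads out to an equivariant module $N$ on the closed conjugacy class of $g$. This module is perfect by the first step.

The conjugacy class is smooth. So near $g$, the module $N_g$ is quasi-isomorphic to the Koszul complex of $N$ for a system of local coordinates on the class. Hence $N_g$ is perfect, a contradiction.

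Thus $\Sigma$ is empty. By quasi-compactness, $\cA_\tau$ has finite projective dimension as a bimodule, and so it has finite global dimension.
\end{proof}

\subsection{Parahoric and Whittaker conditions}

\begin{prop}\label{p:quot}
Let $\tau=(J,\bM)$ be a condition with $\fE=R/\fa$, such that $\Theta_s\cdot m=0$ for all $s\in J$. Then the map $\cA\to\cA_\tau$ is surjective, with kernel $\fa\cA+\sum_{s\in J}\cI_s$.
\end{prop}

\begin{proof}
Only the empty product contributes to the direct sum in \eqref{e:alg}. The relations coming from $\End(\one)$ give $\cA/\fa\cA$. The remaining relations kill the images of the maps $\Psi(g):\Psi(\Theta)\to\cA$, where $\Theta$ is a nonempty product and $g:\Theta\to\one$.

Write $\Theta=\Theta_s*\Theta'$. By self-duality, $g$ factors through the counit $\Theta_s*\Theta_s\to\one$. By Lemma \ref{l:theta}, it is then a sum of maps factoring through $\Theta_s$. The $R$-module $\Hom(\Theta_s,\one)$ is generated by the map in \eqref{e:tri}. So it remains to identify the image of $\Psi(\Theta_s)\to\cA$.

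By Corollary \ref{c:tilt}, the complex $\Psi(\Theta_s)$ lies in degree zero. We therefore have an exact sequence of bimodules
\[
\Psi(\Theta_s)\to\cA\to\Ext^1_{\wt G}(\cE,\Delta_s*\cE)\to0 .
\]
Hence the image is the annihilator $\cI_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
The parahoric case follows from Propositions \ref{p:sph} and \ref{p:quot}. In the Whittaker case, $\Xi_J*\Theta_0$ has standard and costandard filtrations, by Section \ref{s:Atau} and Lemma \ref{l:costalk}(3). So $\cA_\tau=\bh(\Theta_0,\Xi_J*\Theta_0)$ is projective by Corollary \ref{c:tilt}.
\end{proof}

\begin{prop}\label{p:triv}
Let $J\subset S$, and let $\tau$ be a parahoric condition, with $D=\Spec\Lambda$. Put $A'=a_D^Ra_D$. Then $\Psi(A')\simeq\cA_\tau$ as algebras under $\cA$.
\end{prop}

\begin{proof}
The kernel $A'$ is coherent. We claim that:
\begin{enumerate}
\item[(i)] $\Theta_s*A'=A'*\Theta_s=0$ for $s\in J$;
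\item[(ii)] $A'\in\bH_J$;
\item[(iii)] the unit identifies $\Hom(\one,A')$ with $\Lambda=R/\fa$.
\end{enumerate}
Granting this, the right $A'$-modules in $\bH_J$ are generated by the single object $A'$. Its endomorphism algebra is $\Lambda$, and its internal endomorphism algebra is $A'$. So they form an admissible module satisfying the hypothesis of Proposition \ref{p:quot}. Thus $\Psi(A')$ and $\cA_\tau$ are the same quotient of $\cA$.

Claim (i) follows from Proposition \ref{p:whit} and Lemma \ref{l:aD}(2), together with the adjoint of the latter identity.

For (ii) and (iii), suppose first that $J=S$. By (i), convolution with $\Delta_s^{\pm1}$ on either side only shifts $A'$. So for $z\in Wt_\nu W$ with $\nu$ antidominant, $\Hom(\Delta_z,A')$ is a shift of
\[
\Hom(\Delta_{t_\nu},A')=\Hom(a_D\circ\cO(\nu),a_D).
\]
By Lemma \ref{l:aD}(3), this vanishes for $\nu\neq0$ and equals $\Lambda$ for $\nu=0$. This proves (ii) and (iii).

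For general $J$, apply this case to the group $L$. The resulting kernel $A'_L$ fits into a triangle
\[
\one\otimes_R\Lambda\to A'_L\to Q,
\]
compatible with the unit. Here $Q$ is a successive extension of the $\nabla_w$ with $e\neq w\in W_J$, tensored with perfect complexes of $R$-modules.

Pull back sheaves of categories along $P/P\to L/L$, and then push them forward along $P/P\to Y$. This takes the stacks $X$, $Y_s$, $X_D$ and $Z_D$ for $L$, with the maps between them and the twist by $\varepsilon$, to those for $G$. We obtain an exact $R$-linear monoidal functor on kernels, which sends $A'_L$ to $A'$. By Section \ref{s:intrinsic}, it sends $\nabla_w$ to $\nabla_w$ for $w\in W_J$. Applying it to the triangle gives (ii). It also gives (iii), since $\Hom(\one,\nabla_w)=0$ for $w\neq e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
Let $b:X\to Z_\tau^{(n(\tau))}$ be $\phi_{J*}$ in the Whittaker case, and $a_D$ in the parahoric case. By Propositions \ref{p:whit} and \ref{p:triv},
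\[
\cA_\tau\simeq\Psi(b^Rb)\simeq\End(b\cE)^{\op}.
\]
By Lemma \ref{l:aD}(1), the complex $b\cE$ is a perfect generator. So Lemma \ref{l:morita} gives the equivalences, compatibly with convolution. They send the generators $\cA_{\tau_1}\otimes_\cA\Psi(h)\otimes_\cA\cA_{\tau_2}$ of $\Coh_{\Nilp}$ to the kernels $b_1\circ h\circ b_2^R$. The last assertion is now Lemma \ref{l:ss}.
\end{proof}

\begin{rmk}\label{r:twist}
Let $\chG=SL_2$ and $k=\mathbb C$. Pair the full Whittaker condition with equivariance for the arc group. Theorem \ref{t:C} gives the category of odd representations of $SL_2$. The derived Satake category acts on it through tensor products with representations of $G=PGL_2$.

Without the twist we would obtain the representations of $PGL_2$. There, every irreducible object is obtained by acting on one fixed object, the trivial representation. No odd representation has this property. So the two module categories are not equivalent, and the twist cannot be omitted. The same shift by $\rho$ appears in the Iwahori--Whittaker model of the Satake category \cite{BGMRR}.
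\end{rmk}

\end{document}
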